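\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Al}{\mathsf{A}}
\newcommand{\Sy}{\mathsf{S}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[H\'ethelyi--K\"ulshammer's bound in larger defect]
{On H\'ethelyi--K\"ulshammer's bound\\ for blocks of larger defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
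We prove that, for large primes $p$, every $p$-block of defect at least two
has at least $4\sqrt{p-1}$ ordinary irreducible characters. This is twice the
H\'ethelyi--K\"ulshammer bound, and it is attained whenever $p-1$ is a
square. For all primes, we prove that an abelian defect group of a block with
$k$ characters has order at most $k^{C\log k}$, and that this is best possible
apart from the constant $C$. This gives the optimal answer to Brauer's
Problem~21 for abelian defect groups. The proofs combine new estimates for
projective characters of coprime affine groups with the recent solutions of
the McKay conjecture and the blockwise Alperin weight conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a $p$-block of a finite group $G$ with defect group $D\neq1$, and
let $k(B)$ be the number of its ordinary irreducible characters. H\'ethelyi and
K\"ulshammer \cite{HK00} conjectured that $k(B)\geq2\sqrt{p-1}$. The
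corresponding inequality for the class number of $G$ is due to Mar\'oti
\cite{Ma16}. Hung and Schaeffer Fry \cite{HSF} proved the conjecture for
principal blocks, and with Vallejo \cite{HSFV} they showed that the characters
of height zero suffice. Very recently Fan \cite{Fan} extended both results to
all blocks.

The standard extremal examples have $|D|=p$, so one expects more when the
defect is larger. For class numbers, the bound becomes linear in $p$ as soon
as $p^2$ divides $|G|$; see \cite{HK03,MS}. Blocks turn out to behave
differently. The order of magnitude stays $\sqrt p$, and it is the constant
that grows. All logarithms below are natural.

\begin{theorem}\label{thm:main}
There is an absolute constant $p_0$ with the following property. Let
$p\geq p_0$, and let $B$ be a $p$-block of a finite group with defect group
$D$.
\begin{itemize}
\item[(i)] If $|D|>p$, then $k(B)\geq4\sqrt{p-1}$.
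\item[(ii)] If $|D:D'|=p^r$ with $1\leq r\leq3\log p$, then
\[
k(B)\geq2\sqrt{p-1}\,\bigl(2/\sqrt3\bigr)^{r-1}.
\]
\end{itemize}
\end{theorem}

Some restriction on $p$ is needed in (i), because the unique $11$-block of
$C_{11}^2\rtimes\SL_2(5)$ has only $10$ characters.

Brauer's Problem 21 \cite{Br} asks for a bound on $|D|$ in terms of $k(B)$.
K\"ulshammer and Robinson \cite{KR} derived one from the Alperin--McKay
conjecture, and the case of principal blocks was settled in \cite{MRSF}. Fan
\cite{Fan} solved the problem in general, with a doubly exponential bound. Our
second result finds the right function for abelian defect groups. We write
$k_0(B)$ for the number of characters of height zero in $B$.

\begin{theorem}\label{thm:21}
There is an absolute constant $C$ such that, for every prime $p$ and every
$p$-block $B$ with defect group $D$,
\[
|\bZ(D)|\leq k(B)^{C\log k(B)}.
\]
If $B$ satisfies the Alperin--McKay conjecture, then also
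$|D:D'|\leq k_0(B)^{C\log k_0(B)}$.
\end{theorem}

The second assertion applies to all $2$-blocks \cite{Ru} and to all blocks of
$p$-solvable groups \cite{OW}. The sharpness of our results comes from one
family of examples. It extends the block with defect group $C_3^2$ and six
characters that occurs in \cite{Ki}.

\begin{theorem}\label{thm:examples}
Let $q$ be a power of $p$, let $q-1=ef$ with $e,f$ positive integers, and let
$u\geq1$. Some solvable group has a $p$-block $B$ with elementary abelian
defect group of order $q^u$ and
\[
k(B)=2^{u-1}(e+f).
\]
\end{theorem}

If $p-1$ is a square, which is when the original bound is attained, we thus
have blocks of every defect $r$ with exactly $2^r\sqrt{p-1}$ characters. Hence
Theorem~\ref{thm:main}(i) is sharp, and the growth in (ii) cannot be more than
exponential. Letting $q$ grow with $u$ shows that Theorem~\ref{thm:21} is
optimal for every prime. These statements combine as follows.

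\begin{corollary}\label{cor}
Let $m(p,r)$ be the least value of $k(B)$ over all blocks with abelian defect
groups of order $p^r>1$, and put $\mu=\min\{r-1,\sqrt{r\log p}\}$. There is an
absolute constant $c>0$ such that, for all but finitely many pairs $(p,r)$,
\[
m(p,r)\geq2\sqrt{p-1}\,\exp(c\mu).
\]
If $p-1$ is a square or $r\geq\log p$, then
$m(p,r)\leq2\sqrt{p-1}\,\exp(10\mu)$.
\end{corollary}

Theorem~\ref{thm:main}, the first part of Theorem~\ref{thm:21}, and the lower
bound in Corollary~\ref{cor} rely on the numerical blockwise Alperin weight
conjecture, whose proof is at present available as a preprint \cite{OA}. It
enters only in Section~\ref{sec:blocks}. The estimates for affine groups and
the examples are independent of it. We use the classification of finite simple
groups. We have not computed $p_0$ or $C$, nor the best base in
Theorem~\ref{thm:main}(ii).

Passing to subgroups of small index is a standard device for class numbers of
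affine groups \cite{Ke,Ma16}, and it was carried over to projective characters
in \cite{Fan}. The additional point here is that a cocycle can only remove many
characters when the action has little symmetry. We show that even one
interchange of two coordinates, or one large alternating group, forces many of
them to survive.

Section~\ref{sec:prelim} collects the basic tools. Section~\ref{sec:small}
treats modules of small dimension, and Section~\ref{sec:wreath} deals with
wreath products. In Section~\ref{sec:general} we bound the order of an
arbitrary coprime module. Section~\ref{sec:blocks} transfers these results to
blocks, and Section~\ref{sec:proofs} completes the proofs.

\section{Preliminary observations}\label{sec:prelim}

\subsection{Projective characters of affine groups}
Throughout Sections \ref{sec:prelim}--\ref{sec:general}, $H$ is a $p'$-group,
$V$ is a finite $\FF_pH$-module, not necessarily faithful, and $\alpha$ is a
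complex $2$-cocycle of $H$. We realize $\alpha$ by a central extension $\wh H$
with cyclic $p'$-kernel $Z$ and a faithful $\theta\in\Irr(Z)$. Hats denote
preimages in $\wh H$. Put $k_\alpha(H)=|\Irr(\wh H|\theta)|$ and
\begin{equation}\label{eq:K}
K(V,H)=K(V,H,\alpha):=|\Irr(V\rtimes\wh H|\theta)|
=\sum_{\nu\in\Irr(V)/H}k_\alpha(H_\nu).
\end{equation}
This is at least the number of $H$-orbits on $V$, and it does not increase when
$V$ is replaced by a summand. Let $\kappa(p,r)$ be its least value with
$|V|=p^r$.

On an abelian subgroup $A\leq H$, commutators in $\wh A$ define an
$\bN_H(A)$-invariant alternating form. The order of its radical is
$k_\alpha(A)$.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] If $H_1\leq H$, then each of $K(V,H)$ and $K(V,H_1)$ is at most
$|H:H_1|$ times the other.
\item[(ii)] Let $V=V_1\oplus V_2$, and let $N\unlhd H$ centralize $V_2$. Then
\[
K(V,H)=\sum_\xi K(V_2,H_\xi/N,\alpha_\xi)
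\]
for some cocycles $\alpha_\xi$, where $\xi$ runs over representatives of the
$H$-orbits on $\Irr(V_1\wh N|\theta)$. If $N=1$, then $\alpha_\xi$ is the
restriction of $\alpha$.
\item[(iii)] If $H$ induces a cyclic group on $V\neq0$, then
$K(V,H)\geq2\sqrt{|V|-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Restriction or induction of an irreducible character across index $j$ gives at
most $j$ constituents. This proves (i). Part (ii) is Clifford theory over
$V_1\wh N$. A projective representation associated with $\xi$ may be taken
trivial on $V_2$, so its cocycle is inflated from $H_\xi/N$.

Taking $V_1=0$ and $N=\bC_H(V)$ in (ii), we can always pass to a subgroup of
$H/\bC_H(V)$, with a new cocycle, without increasing $K$. In (iii) we may
therefore assume that $H$ is cyclic. Then $K(V,H)\geq|H|+(|V|-1)/|H|$.
\end{proof}

\subsection{Primitive groups}
A primitive permutation group of degree $m$ not containing $\Al_m$ has order
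less than $\min\{3^m,50m^{\sqrt m}\}$; see \cite{Ma02}. By induction, a
$p'$-subgroup of $\Sy_s$ has order at most $(9p)^{s-1}$.

\begin{lemma}\label{lem:prim}
There is an absolute constant $C_0$ such that every irreducible primitive
$p'$-subgroup $X$ of $\GL_t(p)$ satisfies one of the following.
\begin{itemize}
\item[(a)] $X$ has at least $9p\exp(t/2)$ orbits on $\FF_p^t$.
\item[(b)] $X$ has normal subgroups $X_0\leq X_1$ such that $X_0$ is cyclic,
$|X_1:X_0|\leq C_0$, and $X/X_1$ is cyclic of order at most $t$.
\end{itemize}
\end{lemma}

\begin{proof}
A maximal abelian normal subgroup $X_0$ is cyclic and spans a field
$\FF_{p^f}$. Put $X_1=\bC_X(X_0)$ and $n=t/f$. Then $X/X_1$ is cyclic of order
at most $f$. By the standard structure of primitive groups, the generalized
Fitting subgroup of $X_1$ is a central product of $X_0$ with groups
$E_1,\dots,E_l$, each quasisimple or of symplectic type. They have absolutely
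irreducible constituents of degrees $n_i\geq2$ with $\prod n_i\leq n$.
Moreover $|X_1:X_0|\leq l!\prod a_i$, where $a_i$ counts the automorphisms of
$E_i$ that are trivial on its center.

These representations lift to characteristic zero. The order formula for
symplectic groups, the degree bounds in \cite{LS,Ra}, and the degrees of spin
characters give $\log a_i=O(\sqrt{n_i}\log n_i)$, unless $E_i=\Al_{n_i+1}$. At
most one $n_i$ exceeds $\sqrt n$. Hence, uniformly in $p$,
\[
|X_1:X_0|\leq d!\exp(o(n)),\qquad d=\min\{n+1,p-1\}.
\]
If $n$ is bounded, this gives (b).

For large $n$ we have $p^{n-2}/d!\geq\exp(0.6n)$. This is clear if $p=2$ or
$p\geq10n$, and otherwise it follows from $d!\leq p^{n+2}\exp(-n)$. The number
of orbits is then at least
\[
\frac{p^{f(n-1)}}{f|X_1:X_0|}\geq2^{(n-2)(f-1)}\,p\exp(0.6n-o(n))
\geq9p\exp(t/2).\qedhere
\]
\end{proof}

By a \emph{system} we mean a decomposition $V=\bigoplus_{i\in I}W_i$ into
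nonzero subspaces permuted by $H$. Every system has a refinement which is
\emph{primitive}, in the sense that the stabilizer of each $W_i$ induces an
irreducible primitive group on it. We then say that $W_i$ has type (a) if
Lemma~\ref{lem:prim}(a) applies, and type (b) otherwise. Counting nonzero
coordinates shows that $|I|<K(V,H)$.

For an $H$-orbit $O\subseteq I$, let $V_O=\bigoplus_{i\in O}W_i$, and let
$h(O)$ be the logarithm of the number of $H$-orbits on $V_O$. Coloring each
coordinate of a vector by its orbit, and using the bound for subgroups of
$\Sy_{|O|}$, we obtain
\begin{equation}\label{eq:a}
h(O)\geq\max\{\log p,\tfrac12\dim V_O\}\qquad\text{in type (a).}
\end{equation}
Passing to a subgroup which stabilizes $W_i$ and acts cyclically on it, we get
from Lemma~\ref{lem:basic} that
\begin{equation}\label{eq:b}
K(V,H)\geq\frac{\sqrt{|W_i|}}{C_0|I|\dim W_i}\qquad\text{in type (b).}
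\end{equation}
For \eqref{eq:b} it is enough that the group induced on $W_i$ be contained in a
group of type (b).

\section{Modules of small dimension}\label{sec:small}

\begin{proposition}\label{prop:small}
Let $p$ be sufficiently large and $1\leq r\leq(\log p)^{3/2}$. Then
\[
\kappa(p,r)\geq\min\bigl\{p^{0.95},\ 2\sqrt{p-1}\,(2/\sqrt3)^{r-1}\bigr\}.
\]
If $r\geq2$, then also $\kappa(p,r)\geq4\sqrt{p-1}$.
\end{proposition}

\begin{proof}
Let $|V|=p^r$. We may assume that $H$ is faithful. If a primitive system has a
member of dimension at least $2$, then $K(V,H)\geq p/(C_0r^2)\geq p^{0.95}$ by
\eqref{eq:a} and \eqref{eq:b}. So let $H$ be monomial, with diagonal subgroup
$A$ and permutation group $T=H/A\leq\Sy_r$.

\smallskip
\textbf{(1) $|T|$ is even.} Some element of $H$ interchanges two lines, say
$W_1$ and $W_2$. Let $U=W_1\oplus W_2$, and let $A_1$ consist of the elements of
$A$ that are trivial on all other lines. Then $A_1$ is a quotient of a
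sublattice of $\ZZ^2$ of rank two, on which the interchange acts with
determinant $-1$. The alternating form on $A_1$ is invariant, so its values are
$\pm1$. Hence $k_\alpha(A_1)\geq|A_1|/4$, and
\[
K(U,A_1)\geq\frac{|A_1|}4+\frac{p^2-1}{|A_1|}\geq p-1.
\]

Choose a character of $W_3\oplus\dots\oplus W_r$ that is nontrivial on each
line. Let $L$ be the stabilizer of this character, of $W_1$, and of $W_2$. Then
$K(V,H)\geq K(U,L)/r^2$ by Lemma~\ref{lem:basic}, and $L\cap A=A_1$ is central
in $L$. So $L$ acts on $U\wh A_1$ through a homomorphism into
$(\FF_p^\times)^2\times\Hom(A_1,Z)$. Let $L_0$ be the product of $A_1$ with the
kernel of this homomorphism. As $L_0$ fixes every character of $U\wh A_1$, we
have $K(U,L_0)\geq p-1$.

The group $L/L_0$ is an abelian section of $\Sy_r$ with at most four
generators. By Landau's bound on element orders in $\Sy_r$, we have
$\log|L:L_0|=O(\sqrt{r\log r})=o(\log p)$. Thus $K(V,H)\geq p^{0.95}$.

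\smallskip
\textbf{(2) $|T|$ is odd.} The group $A$ has at least $2^{r-1}$ orbits on the
sum of $r-1$ lines. Lemma~\ref{lem:basic} therefore gives
\[
K(V,H)\geq K(V,A)/|T|\geq2^r\sqrt{p-1}/|T|.
\]
By Dixon's theorem \cite{Di}, $|T|\leq3^{(r-1)/2}$, which proves the first
assertion. It also gives $2^r/|T|\geq4$ for $r\geq6$. The same holds for
$r=2,4,5$, where $|T|\leq1,3,5$, respectively. Only one case remains.

\smallskip
\textbf{(3) $r=|T|=3$.} Put $n=p-1$, and view $H$ as a monomial group on
$\Irr(V)=\FF_p^3$. The vectors with one or two nonzero coordinates contribute
to \eqref{eq:K} as much as the vectors $(0,y,z)$ with $z\neq0$ contribute for
$A$. This is at least $2\sqrt n$, by Lemma~\ref{lem:basic}(iii). Let $\sigma$
be the contribution of the vectors without a zero coordinate. It suffices to
prove
\begin{equation}\label{eq:three}
\sigma\,k_\alpha(H)\geq n.
\end{equation}

Let $A_0=A\cap\SL_3(p)$ and $j=n^2/|A_0|$, and let $R$ be the radical of the
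form on $A_0$. Since $|A_0:R|$ is a square, so is $j|R|$. The group $\Irr(R)$
acts regularly on $\Sigma=\Irr(\wh A_0|\theta)$. For $g\in H\setminus A$, the
operator $1+g+g^2$ annihilates $A_0$, so $g^3$ acts trivially on $\Sigma$. If
$d$ is the order of $gA_0$, it follows that
\begin{equation}\label{eq:alt}
k_\alpha(\langle g\rangle A_0)\geq d,\quad\text{or else}\quad
3\mid|R|\ \text{ and }\ k_\alpha(\langle g\rangle A_0)=d|R|/9.
\end{equation}
If $H=\langle g\rangle A_0$, then $\sigma\geq n^3/|H|=jn/d$, and
\eqref{eq:three} follows because $j|R|$ is a square.

Suppose that $H/A_0$ is not cyclic. It embeds in $\FF_p^\times\times C_3$, so
$H/A_0\cong C_d\times C_3$, where now $d=|A:A_0|$ is divisible by $3$. Some
$\tau\in H\setminus A$ has determinant one, and after rescaling the basis it is
a permutation matrix. Let $\Delta$ be the full diagonal group. On the vectors
without a zero coordinate, $\tau$ fixes
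$|\bC_{\Delta/A}(\tau)|=|\Delta:A[\Delta,\tau]|=n/d$ orbits of $A$. Each has
stabilizers of order three in $H$, so $\sigma\geq3n/d$.

Let $a$ generate $A$ modulo $A_0$, and apply \eqref{eq:alt} to $g=a\tau$. Since
$\langle g\rangle A_0$ has index three, we get $k_\alpha(H)\geq d/3$ unless
$|R|\in\{3,6\}$. As $1+\tau+\tau^2$ annihilates $R$, only $|R|=3$ is possible.
Then $R$ is scalar and lies in $\langle aa^\tau a^{\tau^2}\rangle$. For the
form $\omega$ on $A$ we have
\[
\omega(a,aa^\tau a^{\tau^2})=\omega(a,a^\tau)\,\omega(a^\tau,a)=1.
\]
So $A$ fixes each member of $\Sigma$. This gives $k_\alpha(A)=3d$ and
$k_\alpha(H)\geq d$, and \eqref{eq:three} holds in all cases.
\end{proof}

\section{Wreath products}\label{sec:wreath}

For a finite group $F$ and $m\geq5$, put
\[
F^{[m]}=\{(x_1,\dots,x_m)\in F^m: x_1\cdots x_m\in F'\}\rtimes\Al_m.
\]
This group is generated by the conjugates of $\Al_m$, so it is perfect. Our
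first lemma is a finite version of a familiar argument for finitary permutation
groups; compare \cite{Ne}.

\begin{lemma}\label{lem:wreath}
Let $m\geq10$, and let $Y$ be a finite group with no section
$\Al_{\lfloor m/2\rfloor}$. Suppose that the image of $X\leq Y\wr\Sy_m$ in
$\Sy_m$ contains $\Al_m$. After conjugating $X$ by an element of $Y^m$, there
is a subgroup $F\leq Y$ with $F^{[m]}\unlhd X$ and $|X:F^{[m]}|\leq2|Y|$.
Every normal subgroup of $X$ with nontrivial image in $\Sy_m$ contains
$F^{[m]}$.
\end{lemma}

\begin{proof}
Let $X$ act on $m$ copies of $Y$. For a set $\Gamma$ of $\lfloor m/2\rfloor$
copies, the preimage of $\mathrm{Alt}(\Gamma)$ acts on the other copies as a
subgroup of a direct power of $Y$. The kernel of that action therefore still
covers $\mathrm{Alt}(\Gamma)$. Take elements of two such kernels whose supports
meet in a single copy, moved by both. Their commutator has order three,
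permutes three copies cyclically, and is trivial elsewhere. By conjugation, $X$
has such a \emph{pure} $3$-cycle on every triple.

Identify the first five copies so that pure $3$-cycles on $\{1,2,3\}$ and
$\{3,4,5\}$ generate the standard $\Al_5$. If $\Al_j\leq X$ with $5\leq j<m$,
identify copy $j+1$ with copy $1$ by a pure $3$-cycle on $\{1,2,j+1\}$. It
conjugates $(1,3,4)$ to $(j+1,3,4)$. In this way we obtain $\Al_m\leq X$.

Let $F=\{b\in Y:(b,b^{-1},1,\dots,1)\in X\}$. If an element of $X\cap Y^m$ has
two trivial entries, then commutators with $3$-cycles show that all its entries
lie in $F$. In particular $F$ is a subgroup. Now let
$x=(x_1,\dots,x_m)\pi\in X$. Modulo $\Al_m$, we may assume that $\pi$ fixes any
three given points. A commutator with a $3$-cycle then shows that
$x_i^{-1}x_j\in F$, and conjugation by $x$ shows that the $x_i$ normalize $F$.
Thus
\[
F^{[m]}\leq X\leq\bN_Y(F)\,(F\wr\Sy_m),
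\]
with $\bN_Y(F)$ embedded diagonally. This gives normality and the index bound.

A normal subgroup $N$ as in the statement contains an element $x$ moving
$\{1,\dots,5\}$ to a disjoint set. For $y,z\in\Al_5$ we get
$[y,z]=[[x,y],z]\in N$. Hence $N\geq\Al_m$, and so $N\geq F^{[m]}$.
\end{proof}

Let $P(l)$ be the number of partitions of $l$ into odd parts. This function is
nondecreasing, and $\log P(l)\gg\sqrt l$ for $l\geq8$.

\begin{lemma}\label{lem:count}
Let $F\leq\GL(U)$, let $F^{[m]}$ be a $p'$-group, and let $F/F'$ be generated by
$g$ elements, where $n:=m-g\geq8$. Let $a$ be a positive integer such that
$K(U,F_0,\beta)\geq2a$ for every $F_0\leq F$ and every cocycle $\beta$. Then,
for every cocycle $\alpha$ and every integer $1\leq b\leq\min\{a,n/8\}$,
\[
K(U^m,F^{[m]},\alpha)\geq(m|F|^3)^{-g}
\max\left\{\binom{a+n-1}{n},\ P(\lfloor n/b\rfloor)^b\right\}.
\]
\end{lemma}

\begin{proof}
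Let $y_1,\dots,y_g$ generate $F$ modulo $F'$, and place
$J=\prod\langle y_j\rangle$ in the last $g$ coordinates. The subgroup
$L=F^{[m]}\cap((F\wr\Al_n)\times J)$ has index at most $(m|F|)^g$. For
$i\leq n$, let $F_i$ consist of the elements of $L\cap F^m$ supported on
coordinate $i$ and the last $g$ coordinates. The $F_i$ commute pairwise and
generate $L\cap F^m$. The projection $\pi:L\to J$ identifies each $F_i/F_i'$
with $J$.

As $\Al_n$ is doubly transitive, there is a single bicharacter $\gamma$ of $J$
such that $\theta([\wh x,\wh y])=\gamma(\pi x,\pi y)$ for $x\in F_i$,
$y\in F_j$ and $i\neq j$. It satisfies $\gamma(x,y)\gamma(y,x)=1$. So
$\gamma(x,x)=(-1)^{\epsilon(x)}$ for a homomorphism $\epsilon:J\to\ZZ/2$. The
bicharacter $\gamma(x,y)(-1)^{\epsilon(x)\epsilon(y)}$ is alternating, and is
therefore the commutator form of a cocycle of $J$. Divide $\alpha$ by the
inflation of that cocycle to $L$. Nothing changes on $\ker\pi$, so by
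Lemma~\ref{lem:basic}(i) the number $K(U^n,L)$ changes by a factor of at most
$|J|^2\leq|F|^{2g}$. It remains to bound $K(U^n,L)$ below by the stated maximum
when $\gamma(x,y)=(-1)^{\epsilon(x)\epsilon(y)}$.

Let $M_i=F_i\cap\ker\epsilon\pi$ and $R=L\cap\ker\epsilon$. Then $\wh M_i$
commutes with $\wh F_j$ for $j\neq i$. The groups $U_i\wh M_i$ thus form a
central product $M$ over $\wh R$. It is normal in $U^n\wh L$, and the quotient
is an extension of a $2$-group by $\Al_n$. The stabilizer of $i$ in $\Al_n$ is
perfect and centralizes $F_i$, so it centralizes $\wh F_i$.

Fix $\rho\in\Irr(\wh R|\theta)$. By the above, $\Irr(M|\rho)=\Sigma^n$ with
$\Sigma=\Irr(U_1\wh M_1|\rho)$, where $\Al_n$ permutes the entries and $F_i$
acts only on entry $i$. Since $M_1/R$ embeds in $F$, we have $|\Sigma|\geq2a$.
Choose $a$ members of $\Sigma$ from distinct $F_1$-orbits. Tuples formed from
these with different multiplicities are not conjugate. This gives the binomial
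coefficient.

Finally, take a tuple using $b$ of these characters, with multiplicities
$n_j\geq\lfloor n/b\rfloor\geq8$. Its inertia group modulo $M$ has a normal
series whose factors are a $2$-group, $\prod\Al_{n_j}$, and a $2$-group. Its
Schur multiplier is therefore a $2$-group, so its elements of odd order are
regular for every cocycle. They form at least $\prod P(n_j)$ classes, and so at
least that many characters lie over the tuple.
\end{proof}

\section{A general bound for coprime modules}\label{sec:general}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:local}
There is an absolute constant $C$ such that $\log|V|\leq C(\log K(V,H))^2$.
\end{theorem}

We first prove a version suited to induction. The second term of $\Psi$ below
pays for passing to subgroups.

\begin{proposition}\label{prop:ind}
There are absolute constants $c,\eta\in(0,1)$ with the following property. Let
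$V=\bigoplus_{i\in I}W_i$ be a system, and let $\Lambda>0$ satisfy
$\log|V|\leq\Lambda^2$ and $\log|W_i|\leq\Lambda$ for all $i$. Then
\[
\log K(V,H)\geq\sum_{O\in I/H}\Psi(O),\quad\text{where }\
\Psi(O)=\frac{c\log|V_O|}{\Lambda}+\eta|O|^{1/100}.
\]
\end{proposition}

\begin{proof}
We fix a large absolute constant $m_0$, then a small $\eta$, and then a $c$
that is small in terms of $\eta$. Take a counterexample with $\dim V$ minimal,
then $|H|$ minimal, and then $|I|$ maximal.

\smallskip
\textbf{(1) Consequences of minimality.} The sum $\sum\Psi(O)$ does not
decrease on passing to a subgroup or refining the system. So $H$ is faithful
and the system is primitive.

Let $\mathcal L$ be a nonempty set of orbits. Let $V_1$ be the sum of the $V_O$
with $O\in\mathcal L$, and let $V_2$ be the sum of the others. If $N\unlhd H$
centralizes $V_2$, then Lemma~\ref{lem:basic}(ii) and minimality give
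\begin{equation}\label{eq:peel}
\log|\Irr(V_1\wh N|\theta)/H|<\sum_{O\in\mathcal L}\Psi(O).
\end{equation}
In particular, every orbit satisfies
\begin{equation}\label{eq:few}
h(O)<c|O|+\eta|O|^{1/100}.
\end{equation}
By \eqref{eq:a}, all $W_i$ have type (b). Since $h(O)\geq\log2$, the choice of
$\eta$ and $c$ lets us assume that $|O|$ exceeds any given absolute constant.

Partition each $O$ into $m_O\geq2$ cells of size $u_O$ that are permuted
primitively by $H$, and let $\pi_O:H\to\Sy_{m_O}$ be this action. Suppose that
the orbits in $\mathcal L$ have the same $m_O=m$ and the same kernel
$H_1=\ker\pi_O$. Passing to $H_1$ raises $\sum\Psi$ by at least
$\eta(m-m^{1/100})\sum_{\mathcal L}u_O^{1/100}$. By minimality and
Lemma~\ref{lem:basic}(i), this is less than $\log|H:H_1|$. Hence
\begin{equation}\label{eq:stable}
\eta\sum_{O\in\mathcal L}u_O^{1/100}\leq\frac3m\log|H:H_1|\leq3\log m.
\end{equation}

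\smallskip
\textbf{(2) The shape of an orbit.} Write $m=m_O$ and $u=u_O$. We claim that
$m>u^{20}$, $m\geq m_0$, and $\pi_O(H)\geq\Al_m$.

Suppose that $m\leq u^{20}$. Then $u$ is large, since $|O|$ is. Counting
nonzero coordinates in each cell gives, with $j=\lfloor m^{1/40}\rfloor$,
\[
h(O)\geq\log\binom{m+u}{m}\geq\log\binom{j+u}{j}\geq\tfrac14m^{1/40}\log u.
\]
By \eqref{eq:stable}, $\eta|O|^{1/100}\leq3m^{1/100}\log m\leq h(O)/2$. Also
$\eta u^{1/100}\leq60\log u$, so $|O|$ is bounded in terms of $\eta$. This
contradicts \eqref{eq:few}.

Thus $m>u^{20}$, and $m\geq m_0$ because $|O|$ is large. If $\pi_O(H)$ does not
contain $\Al_m$, its order is at most $\exp(m/10)$. Recording which cells carry
a nonzero component then gives $h(O)\geq m/2$, while \eqref{eq:stable} bounds
$u$ in terms of $\eta$. This again contradicts \eqref{eq:few}, and the claim
follows.

\smallskip
\textbf{(3) The largest alternating group.} Choose an orbit with $m=m_O$
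maximal, and write $\pi=\pi_O$. Let $\mathcal L$ be the set of all orbits whose
cell action has kernel $\ker\pi$, and let $V_1,V_2$ be as in (1). These cell
actions are all equivalent to $\pi$.

Put $\tau=|\mathcal L|$, and suppose that $\tau\geq m^{1/20}$. Then $H$ has at
least $2^{\tau m}/m!\geq\exp(\tau m/2)$ orbits on $V_1$. On the other hand,
\eqref{eq:stable} bounds $m$, and hence each $|O|$, in terms of $\eta$. This
contradicts \eqref{eq:peel}. So $\tau<m^{1/20}$, and $V_1=U^m$, where $U$ is a
sum of $u\leq m^{1/10}$ of the $W_i$.

Let $Y$ be the group induced on $U$ by its stabilizer. The nonabelian simple
sections of $Y$ are sections of $\Sy_u$ or have order at most $C_0$. So
Lemma~\ref{lem:wreath} applies to the image $X\leq Y\wr\Sy_m$ of $H$ on $V_1$.

For $O\notin\mathcal L$, we claim that $\pi(\bC_H(V_O))\geq\Al_m$. Otherwise
$\pi$ factors through $H/\bC_H(V_O)$. The group $\ker\pi_O/\bC_H(V_O)$ has no
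composition factor $\Al_m$, so $\ker\pi_O\leq\ker\pi$. Equality then follows
from (2), which is a contradiction. Taking iterated commutators of these
centralizers gives $\pi(\bC_H(V_2))\geq\Al_m$.

Now $\bC_H(V_2)$ acts faithfully on $V_1$. By Lemma~\ref{lem:wreath}, it
contains a subgroup $N=F^{[m]}$ which is normal in $H$. The group $\bC_H(V_1)$
centralizes the perfect group $N$, and hence also $\wh N$. Therefore
\begin{equation}\label{eq:orbits}
|\Irr(V_1\wh N|\theta)/H|\geq K(U^m,F^{[m]})/(2|Y|).
\end{equation}

\smallskip
\textbf{(4) The contradiction.} Let $W$ be a largest $W_i$ in $U$. Since
$\Al_m$ is a $p'$-group, $|W|\geq p>m$. As all $W_i$ have type (b), we have
$\log|Y|=O(u\log|W|)$, and every subgroup of $Y$ has $O(u)$ generators. By
\eqref{eq:b}, Lemma~\ref{lem:count} applies with $a=\lceil|W|^{1/3}\rceil$ and
$g=O(u)$, so that $n\geq m/2$.

If $a\geq m^2$, the binomial coefficient in that lemma is at least $a^{n/2}$.
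Otherwise $\log|W|\leq6\log m$, and $b=\lfloor m^{1/3}\rfloor$ gives
$b\log P(\lfloor n/b\rfloor)\gg m^{2/3}$. In both cases \eqref{eq:orbits} shows
that the left side of \eqref{eq:peel} is at least
\[
\bigl(m^{0.6}-O(u^2)\bigr)\log|W|\geq\tfrac12m^{0.6}\log|W|.
\]
Since $\log|V_1|\leq\Lambda^2$, the right side is at most
\[
\sqrt{mu\log|W|}+m^{0.1}\leq2m^{0.55}\log|W|.
\]
This is impossible for $m\geq m_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Assume that $V\neq0$, put $\lambda=\log K(V,H)\geq\log2$, and choose a primitive
system. By \eqref{eq:a}, the sum of its members of type (a) has dimension at
most $2\lambda$, and $\log p\leq\lambda$ if this sum is nonzero. So its order is
at most $\exp(2\lambda^2)$.

Let $V'$ be the sum of the other members. As $|I|<K(V,H)$, \eqref{eq:b} gives
$\log|W_i|\leq C_1\lambda$ for each of them, with $C_1$ absolute.
Proposition~\ref{prop:ind}, applied with
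$\Lambda=\max\{C_1\lambda,\sqrt{\log|V'|}\}$, yields
$c\log|V'|\leq\lambda\Lambda$. Thus $\log|V'|=O(\lambda^2)$.
\end{proof}

\section{From affine groups to blocks}\label{sec:blocks}

We use two local-global theorems. The first is the McKay conjecture
\cite{CS}, in the relative form provided by \cite{IMN}. It says that, for a
Sylow $p$-subgroup $D$ of $G$, the groups $G$ and $\bN_G(D)$ have equally many
characters of $p'$-degree over any given character of a central $p'$-subgroup.

The second is \cite[Theorem 1.1]{OA}. It says that the number $l(B)$ of
irreducible Brauer characters of any block $B$ equals the number of classes of
$B$-weights. In particular $l(B)\geq l(b)$, where $b$ is the Brauer
correspondent of $B$. Together with Brauer's formula
\begin{equation}\label{eq:brauer}
k(B)=\sum_{(x,b_x)}l(b_x),
\end{equation}
where the sum is over classes of $B$-subsections, it also implies that $k(B)$
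depends only on the fusion system and the K\"ulshammer--Puig classes of $B$;
see \cite{KLLS}.

\begin{lemma}\label{lem:transfer}
Let $B$ have defect group $D$ and Brauer correspondent $b$.
\begin{itemize}
\item[(i)] If $|D:D'|=p^r$, then $k_0(b)\geq\kappa(p,r)$.
\item[(ii)] If $|\bZ(D)|=p^r$, then $k(B)\geq\kappa(p,r)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H$ be the inertial quotient of $B$ and $\alpha$ its K\"ulshammer--Puig
class. By the structure of blocks with normal defect groups \cite{Ku},
\[
k_0(b)=\sum_{\nu\in\Irr(D/D')/H}k_\alpha(H_\nu).
\]
The major subsections $(z,b_z)$ are indexed by $\bZ(D)/H$, and the Brauer
correspondent of $b_z$ has $k_\alpha(H_z)$ simple modules. So
\eqref{eq:brauer} gives $k(B)\geq\sum_{z\in\bZ(D)/H}k_\alpha(H_z)$.

Both sums have the form \eqref{eq:K}, by an observation of Hartley and Turull
\cite{HT}. Indeed, if $H$ acts on an abelian $p$-group $Q$, then every subgroup
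of $H$ has equally many fixed points on $Q$ and on
$\bigoplus_iQ^{p^i}/Q^{p^{i+1}}$. These are therefore isomorphic $H$-sets.
\end{proof}

For Theorem~\ref{thm:main} we must also deal with nonabelian defect groups.

\begin{lemma}\label{lem:qs}
Let $p$ be sufficiently large, and let $b$ be a $p$-block of a quasisimple group
$L$ with nonabelian defect group $Q$. Then either $Q\setminus\bZ(L)$ or
$\mathrm{IBr}(b)$ meets at least $p/6$ orbits of $\Aut(L)$.
\end{lemma}

\begin{proof}
For large $p$, the group $L/\bZ(L)$ is alternating, classical in characteristic
different from $p$, or of Lie type in characteristic $p$. Recall that $Q$ is a
Sylow $p$-subgroup of $\bC_L(x)$ for some $p'$-element $x$.

In the alternating case, the centralizer of the image of $x$ in the symmetric
group is $\prod C_i\wr\Sy_{m_i}$ with $p\nmid i$. Since $Q$ is nonabelian, some
$m_i\geq p^2$. So $Q$ contains elements of $p$ different nontrivial cycle types.

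In the classical case we may inflate $b$ to the simply connected group. Let $M$
be the natural module. The centralizer of the image of $x$ in the full linear
or isometry group is a split extension of a unipotent group by a product of
classical groups. One of these factors has nonabelian Sylow $p$-subgroups. It
therefore contains commuting conjugate elements $g_1,\dots,g_p$ of order $p$
whose subspaces $[M,g_i]$ are independent. For $1\leq j<p/4$, the element
$g_1g_2^{-1}\cdots g_{2j-1}g_{2j}^{-1}$ is the image of a conjugate of an
element of $Q$. Its largest eigenspace has codimension $2j\dim[M,g_1]$. This
number is invariant under scalars and automorphisms, so we obtain at least
$p/4-1$ orbits.

In defining characteristic, $L$ is a central quotient of the group of rational
points of a simply connected group over $\FF_q$, with $q=p^f$, of absolute rank
at least two. By \cite{Hu}, $b$ contains all simple modules with its central
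character, except for the Steinberg module. Counting $q$-restricted weights
gives at least $q$ such modules. They are fixed by diagonal automorphisms, so
they meet at least $q/(6f)\geq p/6$ orbits.
\end{proof}

\begin{proposition}\label{prop:global}
Let $p$ be sufficiently large, and let $B$ be a $p$-block of $G$ whose defect
group $D$ satisfies $|D:D'|=p^r$. Then $k(B)\geq\min\{p/6,\kappa(p,r)\}$.
\end{proposition}

\begin{proof}
Take a counterexample with $|G:\bO_{p'}(\bZ(G))|$ minimal. By the
Fong--Reynolds reductions and the theorem of K\"ulshammer and Puig \cite{KP},
every block of a normal subgroup covered by $B$ is $G$-stable, and such a block
is nilpotent only if the subgroup lies in $\bZ(G)\bO_p(G)$.

Suppose first that the layer $\bE(G)$ is trivial. Then $Z=\bO_{p'}(G)$ is
central and $\bC_G(\bO_p(G))\leq Z\bO_p(G)$. So $D$ is a Sylow subgroup, and
$\Irr(B)=\Irr(G|\theta)$ for some $\theta\in\Irr(Z)$. The McKay equality and
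Lemma~\ref{lem:transfer}(i) give $k(B)\geq\kappa(p,r)$.

So $\bE(G)\neq1$. Let $L$ be a component, and suppose that $D\cap L$ is
nonabelian. By \eqref{eq:brauer}, $k(B)$ is at least the number of $G$-classes
meeting $D$. It is also at least the number of $G$-orbits on the irreducible
Brauer characters of the block of $\bE(G)$ covered by $B$. In the latter count
we may vary the constituent on $L$ and fix the constituents on the other
components. Lemma~\ref{lem:qs} now gives $k(B)\geq p/6$.

Thus $Q=D\cap\bE(G)$ is abelian. It is strongly closed in the fusion system
$\mathcal F$ of $B$, and hence normal in $\mathcal F$; see
\cite[Section I.4]{AKO}. It is not central in $\bE(G)$, because the block of
$\bE(G)$ is not nilpotent. So $Q$ is not normal in $G$.

Let $(Q,e)$ be the associated Brauer pair. As a block of the proper subgroup
$\bN_G(Q,e)$, the idempotent $e$ has defect group $D$ and fusion system
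$\bN_{\mathcal F}(Q)=\mathcal F$; see \cite[Section IV.3]{AKO}. Its
K\"ulshammer--Puig classes are those of $B$. This is clear for centric
subgroups containing $Q$, and it follows for any centric $R$ because
$\mathcal F$-automorphisms of $R$ extend to $RQ$. This block therefore has
$k(B)$ characters, contrary to minimality.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:21}]
Theorem~\ref{thm:local} says that
\begin{equation}\label{eq:kappa}
\log\kappa(p,r)\geq\sqrt{(r\log p)/C}.
\end{equation}
Together with Lemma~\ref{lem:transfer}, this proves Theorem~\ref{thm:21}.

Let $p$ be large. If $r>(\log p)^{3/2}$, then $\kappa(p,r)\geq p$ by
\eqref{eq:kappa}. With Proposition~\ref{prop:small}, this shows that
$\kappa(p,r)\geq4\sqrt{p-1}$ for all $r\geq2$. Since $|D|>p$ implies
$|D:D'|>p$, Proposition~\ref{prop:global} gives Theorem~\ref{thm:main}(i). Part
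(ii) follows from the same two propositions, because
$3\log(2/\sqrt3)<0.44$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
Let $V=\FF_q^u$, and identify the diagonal group with
$\Delta=(\ZZ/(q-1))^u$. Let $A$ be the subgroup of index $e$ defined by
$\sum x_i\equiv0\pmod e$. Fix a primitive $(q-1)$th root of unity $\zeta$, and
put $\alpha(x,y)=\zeta^{\sum_{i<j}x_iy_j}$. The characters of $V\rtimes\wh A$
over $\theta$ form a single block $B$ with defect group $V$. We compute
$k(B)=K(V,A)$ from \eqref{eq:K}, sorting the $\nu\in\Irr(V)$ by the set $J$ of
coordinates on which they are trivial.

For $J=\emptyset$ there are $e$ regular orbits. For $J\neq\emptyset$ there is
one orbit. Its stabilizer is $A_J=A\cap\Delta_J$, where $\Delta_J$ consists of
the elements supported on $J$. The Gram matrix of the commutator form on
$\Delta_J$ has all entries above the diagonal equal to $1$.

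If $|J|$ is even, this matrix has Pfaffian $1$. Then $A_J^\perp$ is cyclic of
order $e$, so it lies in its own orthogonal complement $A_J$. Thus
$k_\alpha(A_J)=e$.

If $|J|$ is odd, the radical of $\Delta_J$ is generated by
$w=(1,-1,\dots,-1,1)$. This vector has coordinate sum $1$, so the subgroup
$\Delta_J^0$ of vectors with sum zero is a nondegenerate complement to the
radical. Since $A_J=\Delta_J^0\oplus\langle ew\rangle$, we get
$k_\alpha(A_J)=f$.

There are $2^{u-1}$ sets $J$ of each parity, and the formula follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Lemma~\ref{lem:transfer}(ii), $m(p,r)\geq\kappa(p,r)$. If $r\geq9C\log p$,
then \eqref{eq:kappa} gives
\[
\log\kappa(p,r)\geq\log(2\sqrt p)+\tfrac12\sqrt{(r\log p)/C}.
\]
If $r<9C\log p$, then $p$ is large apart from finitely many pairs, and
Proposition~\ref{prop:small} applies. In this range
$p^{0.95}\geq2\sqrt p\,\exp(cr)$ for a small absolute $c$. The lower bound
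follows.

If $p-1$ is a square, Theorem~\ref{thm:examples} gives
$m(p,r)\leq2^r\sqrt{p-1}$. This suffices when $r=1$ or $r<\log p$. So let
$r\geq\max\{2,\log p\}$. Put $t=\lceil\sqrt{r/\log p}\,\rceil$, and write
$r=ut+t'$ with $0\leq t'<t$. Take the block of Theorem~\ref{thm:examples} with
$q=p^t$ and $e=1$. If $t'>0$, form its product with the unique $p$-block of
$\mathrm{AGL}_1(p^{t'})$, which has $p^{t'}$ characters. We obtain
\[
\log m(p,r)\leq u\log2+2t\log p\leq5\sqrt{r\log p}\leq10\mu.\qedhere
\]
\end{proof}

\begin{thebibliography}{MRSF}

\bibitem[AKO]{AKO} M. Aschbacher, R. Kessar, and B. Oliver, \emph{Fusion
systems in algebra and topology}, Cambridge University Press, 2011.

\bibitem[Br]{Br} R. Brauer, Representations of finite groups, in
\emph{Lectures on Modern Mathematics I}, Wiley, 1963.

\bibitem[CS]{CS} M. Cabanes and B. Sp\"ath, The McKay conjecture on character
degrees, arXiv:2410.20392.

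\bibitem[Di]{Di} J.\,D. Dixon, The maximum order of the group of a tournament,
\emph{Canad. Math. Bull.} \textbf{10} (1967).

\bibitem[Fan]{Fan} X. Fan, Brauer's Problem 21, the H\'ethelyi--K\"ulshammer
conjecture at height zero, and Navarro's Problem 2.5, arXiv:2612.02126.

\bibitem[HT]{HT} B. Hartley and A. Turull, On characters of coprime operator
groups and the Glauberman character correspondence, \emph{J. Reine Angew.
Math.} \textbf{451} (1994).

\bibitem[HK1]{HK00} L. H\'ethelyi and B. K\"ulshammer, On the number of
conjugacy classes of a finite solvable group, \emph{Bull. London Math. Soc.}
\textbf{32} (2000).

\bibitem[HK2]{HK03} L. H\'ethelyi and B. K\"ulshammer, On the number of
conjugacy classes of a finite solvable group II, \emph{J. Algebra}
\textbf{270} (2003).

\bibitem[Hu]{Hu} J.\,E. Humphreys, Defect groups for finite groups of Lie type,
\emph{Math. Z.} \textbf{119} (1971).

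\bibitem[HSF]{HSF} N.\,N. Hung and A.\,A. Schaeffer Fry, On
H\'ethelyi--K\"ulshammer's conjecture for principal blocks, arXiv:2102.09077.

\bibitem[HSFV]{HSFV} N.\,N. Hung, A.\,A. Schaeffer Fry, and C. Vallejo, Height
zero characters in principal blocks, \emph{J. Algebra} \textbf{622} (2023).

\bibitem[IMN]{IMN} I.\,M. Isaacs, G. Malle, and G. Navarro, A reduction theorem
for the McKay conjecture, \emph{Invent. Math.} \textbf{170} (2007).

\bibitem[Ke]{Ke} T.\,M. Keller, A lower bound for the number of conjugacy
classes of finite groups, arXiv:0708.2281.

\bibitem[KLLS]{KLLS} R. Kessar, M. Linckelmann, J. Lynd, and J. Semeraro, Weight
conjectures for fusion systems, \emph{Adv. Math.} \textbf{357} (2019).

\bibitem[Ki]{Ki} M. Kiyota, On $3$-blocks with an elementary abelian defect
group of order $9$, \emph{J. Fac. Sci. Univ. Tokyo} \textbf{31} (1984).

\bibitem[Ku]{Ku} B. K\"ulshammer, Crossed products and blocks with normal
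defect groups, \emph{Comm. Algebra} \textbf{13} (1985).

\bibitem[KP]{KP} B. K\"ulshammer and L. Puig, Extensions of nilpotent blocks,
\emph{Invent. Math.} \textbf{102} (1990).

\bibitem[KR]{KR} B. K\"ulshammer and G.\,R. Robinson, Alperin--McKay implies
Brauer's Problem 21, \emph{J. Algebra} \textbf{180} (1996).

\bibitem[LS]{LS} V. Landazuri and G.\,M. Seitz, On the minimal degrees of
projective representations of the finite Chevalley groups, \emph{J. Algebra}
\textbf{32} (1974).

\bibitem[Ma1]{Ma02} A. Mar\'oti, On the orders of primitive groups,
\emph{J. Algebra} \textbf{258} (2002).

\bibitem[Ma2]{Ma16} A. Mar\'oti, A lower bound for the number of conjugacy
classes of a finite group, \emph{Adv. Math.} \textbf{290} (2016).

\bibitem[MS]{MS} A. Mar\'oti and I.\,I. Simion, Bounding the number of classes
of a finite group in terms of a prime, arXiv:2003.05356.

\bibitem[MRSF]{MRSF} A. Moret\'o, N. Rizo, and A.\,A. Schaeffer Fry, Brauer's
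Problem 21 for principal blocks, \emph{Trans. Amer. Math. Soc. Ser. B} (2025).

\bibitem[Ne]{Ne} P.\,M. Neumann, The structure of finitary permutation groups,
\emph{Arch. Math.} \textbf{27} (1976).

\bibitem[OW]{OW} T. Okuyama and M. Wajima, Character correspondence and
$p$-blocks of $p$-solvable groups, \emph{Osaka J. Math.} \textbf{17} (1980).

\bibitem[OA]{OA} OpenAI, The blockwise Alperin weight conjecture, preprint,
September 2026, \texttt{github.com/openai/math}.

\bibitem[Ra]{Ra} R. Rasala, On the minimal degrees of characters of $S_n$,
\emph{J. Algebra} \textbf{45} (1977).

\bibitem[Ru]{Ru} L. Ruhstorfer, The Alperin--McKay conjecture for the prime
$2$, \emph{Ann. of Math.} \textbf{201} (2025).

\end{thebibliography}

\end{document}
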